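# The ASM-CRY polytopes through one matrix factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mészáros, Morales and Striker proved that a family of faces of the alternating sign matrix polytope consists of order polytopes and flow polytopes. We give a short, self-contained proof. Write a matrix as $A=S+DYD$, where $S$ is the shift matrix and $D=I-S$. As $A$ ranges over the face, $Y$ ranges over a copy of an order polytope and the pair $(DY,YD)$ ranges over a flow polytope. Conservation of flow is the identity $(DY)D=D(YD)$, and lattices are preserved because $\det D=1$.

## 1. The theorem

Fix $n\ge1$. A *cell* is a position $(i,j)$ in an $n\times n$ matrix. Let $\delta_n=\{(i,j):i<j\}$. Let $\lambda\subseteq\delta_n$ be a partition placed in the top right corner, that is, a set of cells closed under moving up and moving right.

The *alternating sign matrix polytope* $\mathcal A(n)$ [1, 11] consists of the real $n\times n$ matrices in which every row and column sums to $1$, and every initial partial sum of a row or column lies in $[0,1]$. The *ASM-CRY family* consists of the polytopes
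$$\mathcal P_\lambda(n)=\{A\in\mathcal A(n): A_{ij}=0\text{ whenever }i-j\ge2\text{ or }(i,j)\in\lambda\}.$$

**Order polytopes.** The order polytope $\mathcal O(Q)$ of a finite poset $Q$ is the set of order-preserving maps $x:Q\to[0,1]$. Throughout, $P=(\delta_n\setminus\lambda)^*$ is the set $\delta_n\setminus\lambda$ ordered by
$$(i,j)\le(i',j')\iff i\ge i'\text{ and }j\le j'.$$

**Flow polytopes.** For a directed graph $G$ with source $s$ and sink $t$, the flow polytope $\mathcal F_G$ is the set of nonnegative functions on the edges whose net outflow is $1$ at $s$, $-1$ at $t$, and $0$ elsewhere. Two graphs will appear.

* *The grid graph $\Gamma_\lambda$.* Regard the cells as unit squares. For each cell in $P$ or on the diagonal, take its top side, directed right, and its right side, directed down. The source and sink are the top left and bottom right corners of the matrix.

* *The dual graph $G_P$.* A poset $Q$ is *strongly planar* if the Hasse diagram of $\widehat Q=Q\sqcup\{\hat0,\hat1\}$ has an upward drawing without crossings. Fix such a drawing and add two extra edges from $\hat0$ to $\hat1$, one to the left of everything and one to the right. The vertices of $G_Q$ are the bounded faces. The faces along the left and right extra edges are $s$ and $t$. Each cover relation $p\lessdot q$ is crossed by one edge $e_{pq}$ of $G_Q$, directed from left to right.

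The poset $P$ is strongly planar. Turn the matrix so that its top right corner points up, and join the centres of adjacent cells of $P$. The minimal elements all lie on the lowest level, and nothing lies vertically above a maximal element. Hence $\hat0$ and $\hat1$ can be attached without crossings.

**Integral equivalence.** Two polytopes are *integrally equivalent* if an affine bijection between them also matches the integer points of their affine spans. It suffices to give mutually inverse affine maps between them with integer coefficients, since such maps remain inverse on the affine spans.

**Theorem.** *For all $n$ and $\lambda\subseteq\delta_n$, the polytope $\mathcal P_\lambda(n)$ is integrally equivalent to each of the following:*

1. *the order polytope $\mathcal O(P)$;*
2. *the flow polytope $\mathcal F_{\Gamma_\lambda}$;*
3. *the flow polytope $\mathcal F_{G_P}$, for every choice of drawing.*

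Parts 1 and 3 are the main theorem of Mészáros, Morales and Striker [8, Theorem 1.1]. Part 2 is an addition, and the other two parts do not depend on it.

## 2. Earlier work and what is new

The simplest earlier proof I know is the original one [8]. It has two stages.

* Estimates on corner sums show that an affine map sends $\mathcal P_\lambda(n)$ into $\mathcal O(P)$ [8, Lemmas 5.5 and 5.6]. Bijectivity is inferred from unitriangularity. The check that every point of $\mathcal O(P)$ comes from a matrix satisfying the inequalities of $\mathcal A(n)$ is not written out.
* A correspondence between order polytopes and planar flow polytopes, credited in part to Postnikov, gives the flow statement [8, Theorems 3.11 and 3.14]. Its proof uses three more lemmas [8, Lemmas 4.1–4.3]. The central one deforms one path into another by local moves, with an induction on the number of enclosed vertices.

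Later papers build on this result. Heuer, Solhjem and Striker [5] prove an analogue for partial alternating sign matrices, again reaching flows through a strongly planar poset. Liu, Mészáros and St. Dizier [7] extend the planar correspondence to marked order polytopes. Higashitani and Ohsugi [6] prove a converse to it, and quote [8] for the forward direction.

The proof below is simpler in three ways.

* **The corner-sum estimates disappear.** After the shift matrix is subtracted, each prescribed zero becomes a statement that neighbouring entries of $Y$ are equal, and the inequalities say that $Y$ is monotone. One proposition gives both inclusions and an explicit inverse.
* **Being a flow polytope needs no planarity.** The partial sums of $A$ already form a flow on $\Gamma_\lambda$. So the assertion that $\mathcal P_\lambda(n)$ is both an order polytope and a flow polytope follows from the factorization alone.
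* **The induction disappears.** A drawing is needed only for the particular graph $G_P$, which is defined by one. There the local moves are replaced by the observation that a maximal chain is a directed cut.

No outside result about these polytopes is used in the proof.

The ingredients have precedents. Corner sums go back to Robbins and Rumsey [9]. Partial sums label the edges of a grid in [1, 11], and are encoded as bounded circulations in [2]. Summing conservation laws over one side of a cut is classical [3], as is describing planar flows by potentials on the dual graph [4]. The equivalences in parts 1 and 3 are the same maps as in [8]. The contribution is their derivation, together with the direct flow model in part 2.

## 3. The factorization

Let $S$ be the $n\times n$ matrix with ones in the cells $(i+1,i)$ and zeros elsewhere. Put
$$D=I-S,\qquad L=D^{-1}=I+S+\dots+S^{n-1},\qquad N=LS=SL.$$
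Then $N$ is the indicator matrix of the set $B=\{(i,j):i>j\}$ of cells below the diagonal. Multiplying by $L$ takes partial sums, and multiplying by $D$ takes differences:
$$(LA)_{ij}=\sum_{k\le i}A_{kj},\qquad (AL)_{ij}=\sum_{k\ge j}A_{ik},$$
$$(DY)_{ij}=Y_{ij}-Y_{i-1,j},\qquad (YD)_{ij}=Y_{ij}-Y_{i,j+1}.$$
Here and below, every matrix is bordered by zeros in row $0$ and column $n+1$.

In a row with sum $1$, the initial partial sums lie in $[0,1]$ if and only if the final ones do. So $A\in\mathcal A(n)$ means that $LA$ and $AL$ have entries in $[0,1]$, and that the last row of $LA$ and the first column of $AL$ consist of ones.

Every matrix $A$ can be written uniquely as
$$A=S+DYD,\qquad\text{namely with }Y=L(A-S)L.$$
Setting $H=DY$ and $V=YD$, we get
$$AL=N+H,\qquad LA=N+V.\tag{$*$}$$

**Proposition.** *The following are equivalent.*

* **(a)** $A\in\mathcal P_\lambda(n)$.
* **(b)** *$H$ and $V$ are nonnegative and vanish on $B\cup\lambda$, and $H_{11}=V_{nn}=1$.*
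* **(c)** *$Y$ equals $1$ on and below the diagonal, $Y$ equals $0$ on $\lambda$, and $(1-Y_p)_{p\in P}\in\mathcal O(P)$.*

*Proof.* (a)⇒(b). At a cell of $B$, the partial sums $AL$ and $LA$ omit only prescribed zeros, so they equal $1$. At a cell of $\lambda$ they contain only prescribed zeros, so they equal $0$. By $(*)$, $H$ and $V$ vanish on $B\cup\lambda$. At every other cell $N$ is $0$, so $H$ and $V$ are the partial sums themselves and are nonnegative. In particular $H_{11}$ is a full row sum and $V_{nn}$ is a full column sum, so both equal $1$.

(b)⇒(c). Since $H$ and $V$ vanish on $B\cup\lambda$, each entry of $Y$ in $B\cup\lambda$ equals its upper and right neighbours. Hence $Y$ is $0$ on $\lambda$, like the border. For the same reason $Y$ is constant on and below the diagonal, with value $Y_{11}=H_{11}=1$. Since $H,V\ge0$, the bordered matrix $Y$ weakly increases downward and leftward. So its entries lie between $0$ and $Y_{n1}=1$, and $p\mapsto1-Y_p$ is order-preserving on $P$.

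(c)⇒(a). By (c), the bordered matrix $Y$ has entries in $[0,1]$ and weakly increases downward and leftward. So the differences $H$ and $V$ have entries in $[0,1]$. They equal $1-1$ on $B$ and $0-0$ on $\lambda$, and $H_{11}=V_{nn}=1$.

By $(*)$, the matrices $AL$ and $LA$ therefore have entries in $[0,1]$, equal $1$ on $B$, and equal $0$ on $\lambda$. The first column lies in $B\cup\{(1,1)\}$ and the last row lies in $B\cup\{(n,n)\}$, so all row and column sums of $A$ are $1$. Finally,
$$A_{ij}=(LA)_{ij}-(LA)_{i-1,j}$$
equals $1-1$ if $i-j\ge2$, and equals $0-0$ if $(i,j)\in\lambda$. ∎

**Proof of part 1.** The matrices $Y$ in (c) are obtained from the points $x\in\mathcal O(P)$ by putting $Y_p=1-x_p$ and filling the other cells with fixed zeros and ones. By the Proposition, $Y\mapsto S+DYD$ maps them bijectively onto $\mathcal P_\lambda(n)$, with inverse $A\mapsto L(A-S)L$. All these maps are affine with integer coefficients. ∎

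**Proof of part 2.** A function on the edges of $\Gamma_\lambda$ is the same as a pair of matrices $(H,V)$ vanishing on $B\cup\lambda$: put $H_{ij}$ on the top side of cell $(i,j)$ and $V_{ij}$ on its right side. The only edge at $s$ carries $H_{11}$, and the only edge at $t$ carries $V_{nn}$.

Every other vertex is the top right corner of some cell $(i,j)$ of the matrix. At that corner, inflow minus outflow is
$$H_{ij}+V_{i-1,j}-H_{i,j+1}-V_{ij}=(HD-DV)_{ij}.$$
If the corner is not a vertex of $\Gamma_\lambda$, all four terms vanish. So $\mathcal F_{\Gamma_\lambda}$ consists of the pairs that satisfy (b) and $HD=DV$.

The solutions of $HD=DV$ are exactly the pairs $(DY,YD)$, as one sees by taking $Y=LH=VL$. By the Proposition, $A\mapsto(AL-N,\,LA-N)$ is therefore a bijection from $\mathcal P_\lambda(n)$ to $\mathcal F_{\Gamma_\lambda}$. Its inverse is $(H,V)\mapsto S+DV$, and both maps have integer coefficients. ∎

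**Example.** For $n=3$ and $\lambda=\varnothing$, the parametrization is
$$Y=\begin{pmatrix}1&u&w\\1&1&v\\1&1&1\end{pmatrix},\qquad 
S+DYD=\begin{pmatrix}1-u&u-w&w\\u&1-u-v+w&v-w\\0&v&1-v\end{pmatrix},$$
where $0\le w\le u\le1$ and $w\le v\le1$.

## 4. The dual graph

Part 3 follows from part 1 and the next lemma. The lemma is [8, Theorem 3.14], which we reprove in full generality.

**Lemma.** *For every strongly planar poset $Q$ and every choice of drawing, $\mathcal O(Q)$ is integrally equivalent to $\mathcal F_{G_Q}$.*

*Proof.* Given $x\in\mathcal O(Q)$, put $x_{\hat0}=0$ and $x_{\hat1}=1$, and define
$$f(e_{pq})=x_q-x_p\ge0.\tag{$**$}$$
Walk counterclockwise around a bounded face. The increments of $x$ sum to zero. The walk ascends the Hasse edges crossed by outgoing edges of $G_Q$ and descends those crossed by incoming edges, so the Hasse edges contribute the net outflow. The extra edges contribute $-1$ at $s$ and $+1$ at $t$. Hence $f\in\mathcal F_{G_Q}$.

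Conversely, let $f\in\mathcal F_{G_Q}$, and give each cover relation $p\lessdot q$ the weight $f(e_{pq})$. A maximal chain of $\widehat Q$ divides the bounded faces into those on its left, including $s$, and those on its right, including $t$. The edges of $G_Q$ between the two classes are exactly those crossing the chain, and they all point from left to right. Adding the net outflows of the faces on the left shows that *every maximal chain has total weight $1$*.

Let $x_p$ be the weight of a saturated chain from $\hat0$ to $p$. This does not depend on the chain, since it equals $1$ minus the weight of any fixed saturated chain from $p$ to $\hat1$. Thus $x_{\hat0}=0$, $x_{\hat1}=1$, and $(**)$ holds; these conditions determine $x$. Since $f\ge0$, we have $x\in\mathcal O(Q)$. The maps $x\mapsto f$ and $f\mapsto x$ are therefore mutually inverse, and both are affine with integer coefficients. ∎

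This completes the proof of the Theorem.

## 5. By-products

**The face property.** The proof of the Proposition shows that a matrix $A\in\mathcal A(n)$ lies in $\mathcal P_\lambda(n)$ exactly when $LA$ equals $1$ on $B$ and $0$ on $\lambda$. Each of these equations makes one of the inequalities $0\le(LA)_{ij}\le1$ tight. So $\mathcal P_\lambda(n)$ is a face of $\mathcal A(n)$, and by part 1 its dimension is $|P|=\binom n2-|\lambda|$. This is [8, Theorem 5.3], which is proved there using the classification of the faces of $\mathcal A(n)$ by elementary flow grids.

**Redundant inequalities.** The implication (a)⇒(b) used only the prescribed zeros, the row and column sums, and the nonnegativity of $LA$ and $AL$. These conditions alone therefore define $\mathcal P_\lambda(n)$.

**Enumeration.** Stanley [10] proved that the vertices of $\mathcal O(P)$ are the indicator functions of the order filters of $P$, that its normalized volume is the number of linear extensions of $P$, and that its Ehrhart polynomial is $\Omega(P,m+1)$, where $\Omega$ is the order polynomial. By part 1, $\mathcal P_\lambda(n)$ has the same number of vertices, normalized volume and Ehrhart polynomial. In particular, its normalized volume is the number of standard Young tableaux of shape $\delta_n/\lambda$, as in [8, Corollary 5.7].
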